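\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\let\phi\varphi
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On solvability of $\HH^1$ of $p$-groups and blocks at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the finite $p$-groups $P$ for which the Lie algebra $\HH^1(kP)$ is solvable, at every prime $p$. This extends a theorem of Antrobus for odd primes and answers the question he left open at $p=2$. We then decide the solvability of $\HH^1(B)$ for all blocks $B$ with normal or abelian defect groups, and for all blocks of $p$-solvable groups when $p\geq5$.
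\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p$. All groups are finite. The Lie algebra $\HH^1(B)$ of a block is a Morita invariant, and one would like to read its solvability from the group. Antrobus \cite{An} did this for $p$-groups with $p$ odd, using a directed graph built from transfer maps. For $p=2$ he found a necessary condition and left its sufficiency open \cite[\S7]{An}. For blocks with a normal defect group $P$ and inertial quotient $E$, Linckelmann and Wang \cite{LW25,LW26} reduced the problem to $\HH^1(kP)^E$, gave a sufficient condition, and settled the case where $P$ is abelian and $p$ is odd. We remove the restriction on $p$ from Antrobus's theorem and extend it to three classes of blocks.

Given a group $G$, put $Q=O_p(G)$. Let $A$ be the largest elementary abelian $p$-quotient of $G$, written additively, and put $A^*=\Hom(A,\F_p)$. We write $\tr_H^G:G\to H/H'$ for the transfer.

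\begin{defn}\label{graphs}
For $a\in A$, let $V_a\subseteq A^*$ be spanned by the maps $\alpha\circ\tr_{C_G(x)}^G$, where $x\in Q$ has image $a$ and $\alpha\in\Hom(C_G(x),\F_p)$. We define two directed graphs with vertex set $A$.
\begin{itemize}
\item $\Gamma(G)$ has an edge $a\to b$ when $\phi(b)\neq0$ for some $\phi\in V_a$.
\item $\Gamma_2(G)$ has an edge $a\rightsquigarrow b$ when $a\to b$ and $a\to a+b$.
\end{itemize}
Put $\Gamma_*=\Gamma$ if $p$ is odd, and $\Gamma_*=\Gamma_2$ if $p=2$.
\end{defn}

For $p$-groups these are the graphs of \cite{An}. Cycles are always directed, and a loop is a cycle of length one.

\begin{theorem}\label{pgroups}
Let $p$ be any prime and $P$ a $p$-group. The following are equivalent.
\begin{enumerate}
\item $\HH^1(kP)$ is solvable.
\item $\Gamma_*(P)$ is acyclic.
\item $\Gamma_*(P)$ has no cycle of length at most two.
\end{enumerate}
\end{theorem}

The implication $1\Rightarrow2$, and $2\Rightarrow1$ for odd $p$, are due to Antrobus. His result on direct products now extends to all primes.

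\begin{corollary}\label{products}
For $p$-groups $P_1,P_2$, the Lie algebra $\HH^1(k(P_1\times P_2))$ is solvable if and only if both $\HH^1(kP_i)$ are solvable and $Z(P_i)\leq\Phi(P_i)$ for at least one $i$.
\end{corollary}

Beyond $p$-groups the graph is not enough, and we need one more invariant. Put $M=k\otimes Q/\Phi(Q)$, and write $[y]\in M$ for the image of $y\in Q$.

\begin{defn}
Let $\mathfrak l(G)\subseteq\End_k(M)$ be the span of the maps
$$T_{x,\alpha}:[u]\longmapsto\sum_{g\in Q\backslash G/C_G(x)}{}^g\alpha\big(\tr_{C_Q({}^gx)}^Q(u)\big)\,[{}^gx],\qquad x\in Q,\ \alpha\in\Hom(C_G(x),k).$$
\end{defn}

We will see that $\mathfrak l(G)$ is a Lie algebra. It consists of $d\times d$ matrices, where $d$ is the minimal number of generators of $Q$.

\begin{theorem}\label{constrained}
Suppose that $C_G(Q)\leq Q$, and that either $G/Q$ is a $p'$-group or $p\geq5$. For any $\gamma\in H^2(G,k^\times)$, the Lie algebra $\HH^1(k_\gamma G)$ of the twisted group algebra is solvable if and only if $\Gamma_*(G)$ is acyclic and $\mathfrak l(G)$ is solvable.
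\end{theorem}

By theorems of K\"ulshammer \cite{Ku81,Ku85}, a block with a normal defect group $P$ is Morita equivalent to some $k_\gamma(P\rtimes E)$ with $E$ a $p'$-subgroup of $\operatorname{Aut}(P)$, and a block of a $p$-solvable group is Morita equivalent to some $k_\gamma G$ with $G$ $p$-solvable and $O_{p'}(G)=1$. In both cases $C_G(Q)\leq Q$. So Theorem \ref{constrained} covers the first class of blocks for all $p$, and the second for $p\geq5$.

Our last theorem needs no hypothesis on the ambient group.

\begin{theorem}\label{abelian}
Let $B$ be a block with an abelian defect group $P$ and inertial quotient $E$. There is a surjective Lie algebra homomorphism $\HH^1(B)\to\Der(kP)^E$ with solvable kernel. Moreover, $\HH^1(B)$ is solvable if and only if one of the following holds.
\begin{enumerate}
\item $p$ is odd, $C_P(E)=1$, and the $kE$-module $k\otimes P/\Phi(P)$ is multiplicity free.
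\item $p=2$, $C_P(E)$ is cyclic, and no simple $kE$-module occurs more than twice in $k\otimes P/\Phi(P)$.
\end{enumerate}
\end{theorem}

For odd $p$ this criterion is predicted by Brou\'e's abelian defect group conjecture together with \cite[Theorem 1.6]{LW26}, which treats normal $P$. The cases where $E$ acts freely on $P\setminus\{1\}$, or $B$ is a block of a symmetric group, are studied in \cite[Theorem 1.1]{LW25} and \cite[Theorem 1.7]{LW26}. Our proof uses neither Brou\'e's conjecture nor the classification of finite simple groups. It also answers a question of Linckelmann and Rubio y Degrassi \cite{LR} for abelian defect groups. For normal defect groups that question is answered in \cite[Theorem 1.1]{LW26}.

\begin{corollary}\label{simple}
If $B$ has an abelian defect group $P$, then $\HH^1(B)$ is simple if and only if $B$ is nilpotent and $P$ is elementary abelian of order at least $3$.
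\end{corollary}

We do not obtain a criterion for arbitrary blocks, or for all blocks of $p$-solvable groups when $p\leq3$.

\section{Background on the first Hochschild cohomology}
\subsection{Derivations and cocycles}
For an algebra $\Lambda$, the Lie algebra $\HH^1(\Lambda)$ is $\Der(\Lambda)$ modulo inner derivations. It acts on $Z(\Lambda)$ and is a module over $Z(\Lambda)$. If $\Lambda=k_\gamma G$ has basis $\{\hat g\}$, the rule $D(\hat g)=\delta(g)\hat g$ identifies derivations $D$ with cocycles $\delta\in Z^1(G,\Lambda)$ for the conjugation action, and $\HH^1(\Lambda)$ with $H^1(G,\Lambda)$.

Shapiro's lemma gives the centraliser decomposition $\HH^1(kG)=\bigoplus_x\Hom(C_G(x),k)$, where $x$ runs over class representatives. The $x$-component of $D$ sends $g\in C_G(x)$ to the coefficient of $xg$ in $D(g)$. The class with the single component $\alpha$ at $x$ is the corestriction $\cor_{C_G(x)}^G(\alpha x)$.

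For an elementary abelian $p$-group $A$, write $t^a$ for the basis elements of $kA$. Then $\Der(kA)$ is spanned by the derivations $(\phi,a):t^b\mapsto\phi(b)t^{a+b}$ with $\phi\in A^*$ and $a\in A$, and
\begin{equation}\label{bracket}
[(\phi,a),(\psi,b)]=(\phi(b)\psi-\psi(a)\phi,\ a+b).
\end{equation}

\subsection{Recognising solvable Lie algebras}
\begin{lemma}\label{nil}
Let $I$ be a nilpotent ideal of $\Lambda$. The derivations with $D(\Lambda)\subseteq I$ and $D(I)\subseteq I^2$ form a nilpotent Lie algebra.
\end{lemma}
\begin{proof}
They map $I^n$ into $I^{n+1}$ for all $n\geq0$.
\end{proof}

For a finite-dimensional Lie algebra $\mathfrak g$, consider chains $0=\mathfrak g_0\subseteq\dots\subseteq\mathfrak g_n=\mathfrak g$ in which each term is an ideal of the next. Let $\nu(\mathfrak g)$ be the minimum, over such chains, of the total dimension of the non-abelian factors. Thus $\nu(\mathfrak g)=0$ exactly when $\mathfrak g$ is solvable.

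\begin{lemma}\label{nu}
We have $\nu(\mathfrak a)\leq\nu(\mathfrak g)$ for a subalgebra $\mathfrak a$, and $\nu(\mathfrak g)=\nu(\mathfrak i)+\nu(\mathfrak g/\mathfrak i)$ for an ideal $\mathfrak i$.
\end{lemma}
\begin{proof}
Intersecting a chain with $\mathfrak a$ replaces each factor by a subalgebra. Passing to $\mathfrak i$ and $\mathfrak g/\mathfrak i$ splits each factor into an ideal and the corresponding quotient. Conversely, chains for $\mathfrak i$ and $\mathfrak g/\mathfrak i$ can be concatenated.
\end{proof}

\section{Graded subalgebras of $\Der(kA)$}
In this section $A$ is any finite $\F_p$-vector space.

\begin{defn}
A \emph{system} on $A$ is a family of subspaces $V_a\subseteq A^*$ with $V_0=A^*$, such that the set of \emph{members} $(\phi,a)$, $\phi\in V_a$, is closed under the bracket \eqref{bracket}. We write $\mathfrak h$ for the $k$-span of the members, and call the system solvable when $\mathfrak h$ is.
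\end{defn}

A system has a graph $\Gamma_*$, as in Definition \ref{graphs}. A vector space is not a union of two proper subspaces, so for $p=2$ we have $a\rightsquigarrow b$ exactly when some $\phi\in V_a$ has $\phi(a)=0$ and $\phi(b)=1$.

Call two members $(\phi,a)$ and $(\psi,b)$, possibly equal, a \emph{bad pair} if $\phi(b)\neq0\neq\psi(a)$ and, when $p=2$, also $\phi(a)=\psi(b)=0$. There is a bad pair exactly when $\Gamma_*$ has a cycle of length at most two.

\begin{proposition}\label{systems}
For a system with $V_{-a}=V_a$ for all $a$, the following are equivalent: $\mathfrak h$ is solvable; $\Gamma_*$ is acyclic; there is no bad pair.
\end{proposition}

We first recall from \cite{An} why a cycle obstructs solvability. If $p$ is odd and $\phi\in V_a$ has $\phi(a)\neq0$, then $(\phi,a)$, $(\phi,0)$, $(\phi,-a)$ span a perfect subalgebra. In every other case a cycle gives members $X_i=(\phi_i,a_i)$, indexed cyclically, with $\phi_i(a_i)=0$ and $\phi_i(a_{i+1})=1$. Then $X_i^p=(\phi_i,0)$, so $(\operatorname{ad}X_i)^pX_{i+1}=X_{i+1}$, and the $X_i$ generate a nonzero perfect subalgebra.

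It remains to prove that a system with no bad pair is solvable. This will not use $V_{-a}=V_a$.

\subsection{Reduction to the irreducible case}
A system restricts to any subspace $U$, by taking $V_a|_U$ for $a\in U$. The restriction of a system with no bad pair has no bad pair. Call $U$ \emph{invariant} if $V_a$ vanishes on $U$ for all $a\notin U$. In this case there is a quotient system on $A/U$, whose space at a coset $c\neq0$ is $\sum_{a\in c}V_a$.

\begin{lemma}\label{layers}
If $U$ is invariant and the systems on $U$ and $A/U$ are solvable, then $\mathfrak h$ is solvable.
\end{lemma}
\begin{proof}
The subalgebra $kU$ is $\mathfrak h$-stable, and restriction maps $\mathfrak h$ onto the Lie algebra of the system on $U$. The kernel consists of $kU$-linear derivations. With $I=J(kU)kA$, these induce derivations of $kA/I=k(A/U)$ lying in the Lie algebra of the quotient system. Those inducing zero form a nilpotent Lie algebra by Lemma \ref{nil}.
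\end{proof}

\begin{lemma}\label{lifting}
If the quotient system on $A/U$ has a bad pair, so does the system on $A$.
\end{lemma}
\begin{proof}
For odd $p$, write the two functionals as sums and take from each a summand which is nonzero at the degree of the other.

Let $p=2$. The degrees of the bad pair span a plane. Restricting to its preimage, we may assume that $A/U=\{0,c_1,c_2,c_3\}$. Let $\tau_i$ be the nonzero functional on $A/U$ that vanishes at $c_i$. The bad pair and its bracket show that all three $(\tau_i,c_i)$ belong to the quotient system. Say that $i$ \emph{lifts} if $\tau_i\in V_a$ for some $a\in c_i$. If $i$ does not lift, then each of the other two $\tau_j$ lies in $V_a$ for some $a\in c_i$. Two indices that lift give a bad pair. By symmetry, it therefore suffices to show that if $1$ does not lift, then $3$ does.

Choose members $(\tau_3,a)$ and $(\tau_2,a')$ with $a,a'\in c_1$. Choose a member $(\beta,b)$ with $b\in c_2$, where $\beta=\tau_2$ if $2$ lifts and $\beta=\tau_3$ otherwise. Bracketing $(\beta,b)$ successively with $(\tau_2,a')$, $(\tau_3,a)$, $(\tau_2,a')$ gives
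$$(\tau_2,a'+b),\qquad(\tau_3,a+a'+b),\qquad(\tau_2,a+b).$$
So $\tau_2\in V_{a+b}$. If $2$ lifts, then $[(\tau_2,b),(\tau_3,a)]=(\tau_1,a+b)$. If not, the same three brackets with the indices $1$ and $2$ interchanged give $(\tau_1,a+b)$. In both cases $\tau_3=\tau_1+\tau_2\in V_{a+b}$, so $3$ lifts.
\end{proof}

If $\dim A\leq1$, a system with no bad pair is solvable: $\mathfrak h$ is abelian for odd $p$, and has dimension at most two for $p=2$. By induction we may now assume that the system is \emph{irreducible}, meaning that $\dim A\geq2$ and no proper nonzero subspace is invariant.

\begin{lemma}\label{transitive}
In an irreducible system, for any nonzero $u\in A$ and $f\in A^*$ there is a member $(\chi,c)$ with $\chi(u)\neq0\neq f(c)$.
\end{lemma}
\begin{proof}
Let $U$ be the span of those $a$ with $V_a(u)\neq0$. Take members $(\phi,a)$ and $(\psi,b)$ with $\phi(u)\neq0$ and $b\notin U$. Neither $b$ nor $a+b$ lies in $U$, so both $\psi$ and $\phi(b)\psi-\psi(a)\phi$ vanish at $u$. Hence $\psi(a)=0$, and $U$ is invariant. If $U=0$, then $\langle u\rangle$ is invariant, which is excluded. So $U=A$.
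\end{proof}

In particular there is a member $(\phi,a)$ with $\phi\neq0$ and $a\neq0$. For odd $p$, taking $u=a$ and $f=\phi$ produces a bad pair. This proves Proposition \ref{systems} for odd $p$.

\subsection{The irreducible case at the prime two}
The next lemma completes the proof of Proposition \ref{systems}.

\begin{lemma}\label{plane}
Let $p=2$. An irreducible system with no bad pair has $\dim A=2$ and is solvable.
\end{lemma}
\begin{proof}
\textbf{1.} There is a member $(\psi,b)$ with $\psi\neq0$, $b\neq0$ and $\psi(b)=0$.

Suppose not. Then any two members $(\phi,a),(\psi,b)$ with $\phi(b)=\psi(a)=1$ have $\phi=\psi$, as we see from their sum if $a=b$ and from their bracket otherwise. Take a member $(\phi,a)$ with $\phi\neq0\neq a$, and a nonzero $w\in\ker\phi$. Lemma \ref{transitive} gives a member $(\rho,d)$ with $\rho(w)=\phi(d)=1$. As $\rho\neq\phi$, we have $\rho(a)=0$, so the bracket $(\rho,a+d)$ is a member. Now take a member $(\sigma,g)$ with $\sigma(a)=\rho(g)=1$. As $\sigma\neq\rho$, we get $\sigma(d)=\sigma(a+d)=0$, a contradiction.

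\smallskip\noindent\textbf{2.} Fix $(\psi,b)$ as in step 1 and a member $(\chi,c)$ with $\chi(b)=\psi(c)=1$. They are not a bad pair, so $\chi(c)=1$. Put $e_1=c$, $e_2=b+c$, $\eps_1=\chi$ and $\eps_2=\psi+\chi$. Then $\eps_1,\eps_2$ are dual to $e_1,e_2$, and we have members
$$X_1=(\eps_1,e_1),\qquad N=(\eps_1+\eps_2,e_1+e_2),\qquad X_2=[N,X_1]=(\eps_2,e_2).$$
Write $A=\langle e_1,e_2\rangle\oplus A'$ with $A'=\ker\eps_1\cap\ker\eps_2$. Primed lower-case letters will denote elements of $A'$, or functionals vanishing at $e_1$ and $e_2$. To \emph{apply} a member means to bracket with it. If $\eps_1(d)+\eps_2(d)=1$, then applying $N$ to $(\rho,d)$ interchanges the indices $1$ and $2$ in both $\rho$ and $d$. We claim:
\begin{enumerate}
\item[(a)] If $(\rho,e_1+d')$ is a member, then $\rho(e_2)=0$.
\item[(b)] If $(\eps_1+\sigma',e_1+g')$ is a member, then $\sigma'(g')=0$.
\end{enumerate}
If (b) fails, that member forms a bad pair with $N$. For (a), suppose that $\rho(e_2)=1$. Applying $X_2$, $X_1$, $N$ in turn gives $(\eps_1,e_1+d')$. Adding this if necessary, we may assume that $\rho(e_1+d')=0$. Applying $X_1$ and then $N$ to $(\rho,e_1+d')$ gives $(\eps_1+\eps_2,e_1+e_2+d')$, which forms a bad pair with $(\rho,e_1+d')$. This proves (a).

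\smallskip\noindent\textbf{3.} We have $A'=0$.

Otherwise Lemma \ref{transitive} gives a member $(\sigma,g)$ with $\sigma(e_1)=1$ and $g\notin\langle e_1,e_2\rangle$. Apply $X_1$ if $\eps_1(g)=0$, and then $X_2$ if $\eps_2(g)=1$. By (a), the result has the form
$$Y=(\eps_1+\sigma',e_1+g'),\qquad g'\neq0.$$
Next use Lemma \ref{transitive} with $u=g'$ and $f=\eps_1$, and apply $X_2$ if necessary. By (a), we obtain a member
$$Z=(\lambda\eps_1+\rho',e_1+d'),\qquad\rho'(g')=1,\quad\lambda\in\F_2.$$
Put $\mu=\sigma'(d')$. If $\lambda=\mu=1$, then by (b) the members $[X_1,Y]=(\sigma',g')$ and $[X_1,Z]=(\rho',d')$ are a bad pair. So $\lambda\mu=0$.

Now $[Y,Z]$ has degree $d'+g'$, and its functional takes the value $(\lambda+1)+(1+\mu)\lambda=1$ at $e_1+e_2$. Applying $N$ gives the member $N_1=(\eps_1+\eps_2,e_1+e_2+d'+g')$. For some $\kappa\in\F_2$ we then have
$$[N,[N_1,Z]]=(\kappa\eps_1+(\lambda+\kappa)\eps_2+\rho',\ e_1+g').$$
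The coefficient of $\eps_2$ vanishes by (a). If $\kappa=1$, this member contradicts (b). If $\kappa=0$, its sum with $Y$ contradicts (b), because $\sigma'(g')=0$.

\smallskip\noindent\textbf{4.} So $\dim A=2$. By (a) and symmetry, $V_{e_i}=\langle\eps_i\rangle$. Put $x_i=t^{e_i}$, so that $x_i^2=1$. Then $X_i=\partial/\partial x_i$, and the members of degrees $0$ and $e_1+e_2$ lie in the span of the $x_j\,\partial/\partial x_i$. Hence $\mathfrak h$ is contained in $\mathfrak{gl}_2(k)\ltimes k^2$, which is solvable in characteristic $2$.
\end{proof}

\section{The Lie algebra $\HH^1(k_\gamma G)$}
We return to the notation of the introduction and put $\Lambda=k_\gamma G$. Since $H^i(Q,k^\times)=0$ for $i>0$, we may take $\gamma$ to be normalised and inflated from $G/Q$. Then $kQ\subseteq\Lambda$. Put $J=J(kQ)$ and $I=J\Lambda$.

\subsection{The summands labelled by $O_p(G)$}
Let $\mathcal L=Z^1(G,kQ)$. This is the Lie algebra of derivations preserving every $kQ\hat g$, and its bracket does not depend on $\gamma$. Its image in $\HH^1(\Lambda)$ is the subalgebra $L_Q=H^1(G,kQ)$. The kernel consists of the inner derivations given by $kQ=k\oplus J$, and is nilpotent. So $\mathcal L$ is solvable exactly when $L_Q$ is. Let $\mathcal L_0\subseteq\mathcal L$ be the subalgebra of cocycles with values in $J$.

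\begin{proposition}\label{LQ}
For any group $G$, the algebra $L_Q$ is solvable if and only if $\Gamma_*(G)$ is acyclic and $\mathfrak l(G)$ is solvable. If $G=Q$, the first condition suffices.
\end{proposition}
\begin{proof}
We may take $\gamma=1$. Composing $\delta\in\mathcal L$ with $kQ\to kA$ gives a homomorphism $G\to kA$, which factors through $A$. So the derivation given by $\delta$ descends to $kA$, and we get a Lie algebra homomorphism $\mathfrak q:\mathcal L\to\Der(kA)$, as in \cite[\S3]{An}. It kills coboundaries. By naturality of corestriction, it sends $\cor_{C_G(x)}^G(\alpha x)$ to $(\alpha\circ\tr_{C_G(x)}^G,a)$, where $a$ is the image of $x$. Hence the spaces $V_a$ of Definition \ref{graphs} form a system whose Lie algebra $\mathfrak h$ is the image of $\mathfrak q$. We have $V_{-a}=V_a$, since $C_G(x^{-1})=C_G(x)$.

The group $Q$ acts trivially on $kQ/J^2=k\oplus M$, where $y\in Q$ has image $1+[y]$. So $\delta|_Q$ induces a homomorphism $Q\to k\oplus M$, whose second component defines $T(\delta)\in\End_k(M)$. The map $T$ kills coboundaries. By the Mackey formula, it sends $\cor_{C_G(x)}^G(\alpha x)$ to $T_{x,\alpha}$. It also vanishes on the second summand of $\mathcal L=\mathcal L_0\oplus\Hom(G,k)$, so $T(\mathcal L_0)=\mathfrak l(G)$.

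For $\delta\in\mathcal L_0$, the map $T(\delta)$ is the action of the corresponding derivation on $J/J^2=M$. Thus $T:\mathcal L_0\to\mathfrak l(G)$ is a surjective Lie algebra homomorphism, and its kernel is nilpotent by Lemma \ref{nil}.

Since $\ker\mathfrak q\subseteq\mathcal L_0$, we conclude that $\mathcal L$ is solvable if and only if $\mathfrak h$ and $\mathfrak l(G)$ are. If $G=Q$, then $kQ/J^2=kA/J(kA)^2$, so $T$ vanishes on $\ker\mathfrak q$ and only $\mathfrak h$ matters. Now apply Proposition \ref{systems}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pgroups}]
For $G=P$ we have $L_Q=\HH^1(kP)$. Apply Propositions \ref{LQ} and \ref{systems}.
\end{proof}

\subsection{The remaining summands}
Put $Q_1=\ker(Q\to A)$ and $I_1=J(kQ_1)\Lambda$.

\begin{lemma}\label{outside}
Let $p\geq5$ and $C_G(Q)\leq Q$. Every cocycle with values in the span of the $\hat x$, $x\notin Q$, is cohomologous in $\Lambda$ to one with values in $I_1\cap I^2$.
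\end{lemma}
\begin{proof}
By Shapiro's lemma, the classes in question are spanned by the $\cor_S^G(\alpha\hat x)$, where $x\notin Q$, $S$ is a Sylow $p$-subgroup of $C_G(x)$, and $\alpha\in\Hom(S,k)$.

As $p$ is odd, $Q$ has a characteristic subgroup $K$ of exponent $p$ and class at most two on which every nontrivial $p'$-automorphism of $Q$ acts nontrivially \cite[Theorem 5.3.13]{Go}. Then $C_G(K)$ is a normal $p$-subgroup of $G$, so it does not contain $x$. Hence $S<SK$. Choose $S_1\leq SK$ containing $S$ with index $p$, and $u\in(S_1\cap K)\setminus S$. Then $S_1=S\rtimes\langle u\rangle$.

The class $\cor_S^{S_1}(\alpha\hat x)$ is represented by the cocycle with
$$\delta(u)=0,\qquad\delta(s)=\sum_{j=0}^{p-1}\alpha(u^{-j}su^j)\,u^j({}^xu)^{-j}\hat x\quad(s\in S).$$
Put $c=[s,u]=s^{-1}u^{-1}su\in S\cap K$. Since $K$ has class at most two,
$$\alpha(u^{-j}su^j)=\alpha(s)+j\alpha(c)+\tbinom j2\alpha([c,u]).$$
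Also $u^j({}^xu)^{-j}$ is congruent to $1$ modulo $I_1$, and to $1+j(u-{}^xu)$ modulo $I^2$. In either quotient, $\delta(s)$ is therefore the sum over $j\in\F_p$ of a polynomial in $j$ of degree at most $3<p-1$, and so is zero. Thus $\delta$ takes values in the $G$-submodule $I_1\cap I^2$, and we may corestrict it to $G$ with these coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constrained}]
By Proposition \ref{LQ}, we need only show that $\HH^1(\Lambda)$ is solvable when its subalgebra $L_Q$ is.

If $G/Q$ is a $p'$-group, then $G=Q\rtimes E$ with $E$ acting faithfully, and $L_Q\cong\HH^1(kQ)^E$. Linckelmann and Wang prove that in this situation $\HH^1(k_\gamma(Q\rtimes E))$ is solvable if and only if $\HH^1(kQ)^E$ is \cite[Theorems 1.4 and 9.1]{LW26}.

Let $p\geq5$. If $\delta\in\mathcal L$, then $\delta(Q_1)$ maps to zero in $kA$, so $\mathcal L$ preserves $I_1$. By Lemma \ref{outside}, all derivations preserve $I_1$. The derivations with image in $I_1$ therefore give an ideal $\mathfrak i$ of $\HH^1(\Lambda)$, and $\HH^1(\Lambda)=L_Q+\mathfrak i$.

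Let $\mathcal N$ be the Lie algebra of derivations with image in $I^2$. It is nilpotent by Lemma \ref{nil} and is normalised by $\mathcal L_0$, so $\mathcal L_0+\mathcal N$ is solvable. Split a cocycle with values in $I_1$ into its parts supported on $Q$ and on $G\setminus Q$. The first lies in $\mathcal L_0$, and the second is cohomologous to an element of $\mathcal N$. So $\mathfrak i$ is solvable, and hence so is $\HH^1(\Lambda)$.
\end{proof}

\section{Blocks with abelian defect groups}
\subsection{Passing to centralisers}
For $H\leq G$, let $\pi:kG\to kH$ be the linear projection. Define $r_H:\HH^1(kG)\to\HH^1(kH)$ by $r_H(D)=\pi\circ D|_{kH}$. These maps are transitive in $H$ and commute with conjugation by $G$. Brauer maps have been used to study the cup product on Hochschild cohomology \cite{SW,PW}. We need a version for the bracket.

\begin{lemma}\label{brauer}
Let $V\leq G$ be an elementary abelian $p$-group and $H=C_G(V)$. Then $r_H$ is a Lie algebra homomorphism, and for $\zeta\in Z(kG)$ we have
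$$r_H(\zeta D)=\Br_V(\zeta)\,r_H(D),\qquad\Br_V(D\zeta)=r_H(D)(\Br_V\zeta).$$
Moreover, if $r_{C_G(v)}(D)=0$ for all $v$ of order $p$, then $D=0$.
\end{lemma}
\begin{proof}
By transitivity we may assume that $V=\langle v\rangle$ has order $p$. Write $kG=kH\oplus F$, where $F$ is the span of $G\setminus H$. Under conjugation $F$ is a free $kV$-module. So $H^1(V,F)=0$, and every class has a representative $D$ with $D(kV)\subseteq kH$. We use such representatives.

For $h\in H$, comparing the $F$-components of $D(vh)=D(hv)$ shows that $D(h)\in(kG)^V=kH\oplus F^V$. Every element of $F^V$ has the form $\sum_jv^jyv^{-j}$ with $y\in F$, and
$$\pi D\Big(\sum_{j=0}^{p-1}v^jyv^{-j}\Big)=\sum_{j=0}^{p-1}v^j\pi(Dy)v^{-j}=0.$$
Hence $\pi D=\pi D\pi$ on $(kG)^V$. For two such representatives this gives $\pi DD'=\pi D\pi D'$ on $kH$, so $r_H$ preserves brackets. The two formulas follow because $\pi$ restricts to the algebra homomorphism $\Br_V$ on $(kG)^V$.

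For the last statement, let $g\neq1$ be a $p$-element of $C_G(x)$ and take $v\in\langle g\rangle$ of order $p$. Both $x$ and $g$ lie in $C_G(v)$, so the coefficient of $xg$ in $D(g)$ is zero. Thus every component of $D$ vanishes.
\end{proof}

\subsection{The map to $\Der(kP)^E$}
Let $B=kGb$ have an abelian defect group $P$. Fix a maximal Brauer pair $(P,e_P)$, with subpairs $(R,e_R)$ for $R\leq P$. Then $E=N_G(P,e_P)/C_G(P)$ is a $p'$-group. Put $B_R=kC_G(R)e_R$. We use the following standard facts, for which see \cite{Li}.
\begin{itemize}
\item $B_R$ has maximal Brauer pair $(P,e_P)$ and inertial quotient $C_E(R)$. The group $N_G(P,e_P)$ controls fusion of the pairs $(R,e_R)$.
\item $Z(B_P)=kPe_P\cong kP$, and $\zeta\mapsto\Br_P(\zeta)e_P$ defines a surjection $\beta_B:Z(B)\to(kP)^E$ (Brou\'e).
\item If $E=1$, then $B$ is nilpotent and is a matrix algebra over $kP$ (Brou\'e--Puig).
\item If $z\in Z(G)$ has order $p$, then $z\in C_P(E)$, and $B/(z-1)B$ is a block of $G/\langle z\rangle$ with defect group $P/\langle z\rangle$ and inertial quotient $E$.
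\end{itemize}
We also need Watanabe's theorem \cite[Theorem 2]{Wa}: for $P_1=C_P(E)$, the map $\zeta\mapsto\Br_{P_1}(\zeta)e_{P_1}$ is an isomorphism $Z(B)\to Z(B_{P_1})$.

Put $U=\Omega_1(P)$, $H=C_G(U)$ and $e=e_U$. As $E$ acts faithfully on $U$, we have $N_G(U,e)/H\cong E$, and $B_U$ is a matrix algebra over $kP$. So $\beta_{B_U}$ is an isomorphism, and restriction to the centre identifies $\HH^1(B_U)$ with $\Der(kP)$, compatibly with the action of $E$. Define
$$\theta_B:\HH^1(B)\to\Der(kP)^E,\qquad\theta_B(D)=e\,r_H(D).$$
By Lemma \ref{brauer}, this is a Lie algebra homomorphism, and
\begin{equation}\label{compatible}
\theta_B(\zeta D)=\beta_B(\zeta)\theta_B(D),\qquad\beta_B(D\zeta)=\theta_B(D)(\beta_B\zeta)\qquad(\zeta\in Z(B)).
\end{equation}

\begin{proposition}\label{onto}
The map $\theta_B$ is surjective.
\end{proposition}
\begin{proof}
Regard $d\in\HH^1(B_U)^E$ as an element of $H^1(H,kG)$, and put $D=\cor_H^G(d)$. The Mackey formula gives
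$$r_H(D)=\sum_{g\in H\backslash G/H}\cor_{H_g}^H\big(r_{H_g}({}^gd)\big),\qquad H_g=H\cap{}^gH,$$
with corestriction taken in the coefficients $kH$.

Suppose that some $v\in U$ lies outside $H_g$. As $v$ is central in $H$, every class in $H^1(H_g,kH)$ extends to $H_g\times\langle v\rangle$, and so has zero corestriction.

Suppose next that $U\leq H_g$ and $U\neq{}^gU$. The elements of order $p$ in any defect group of ${}^ge$ lie in ${}^gU$, so $\Br_U({}^ge)=0$. Since $H_g=C_{{}^gH}(U)$, Lemma \ref{brauer} gives $r_{H_g}({}^gd)=0$.

Only the terms ${}^gd$ with $g\in N_G(U)$ remain, and multiplication by $e$ keeps those with $g\in N_G(U,e)$. Hence $\theta_B(bD)=e\,r_H(D)=|E|d$.
\end{proof}

\begin{proposition}\label{kernel}
The kernel of $\theta_B$ is solvable.
\end{proposition}
\begin{proof}
We use induction on $|G|$. By Proposition \ref{onto} and Lemma \ref{nu}, the statement is equivalent to
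\begin{equation}\label{ineq}
\nu(\HH^1(B))\leq\nu(\Der(kP)^E).
\end{equation}

\noindent\textbf{1.} Suppose that $Z(G)$ has no element of order $p$. Every $B$-Brauer pair with first component of order $p$ is conjugate to some $(V,e_V)$ with $V\leq U$. By Lemma \ref{brauer}, the maps $D\mapsto e_V\,r_{C_G(V)}(D)$ embed $\HH^1(B)$ in $\prod_V\HH^1(B_V)$. By transitivity, $\theta_B$ is the composite of each of these maps with $\theta_{B_V}$. So $\ker\theta_B$ embeds in $\prod_V\ker\theta_{B_V}$, which is solvable by induction.

\smallskip
From now on let $z\in Z(G)$ have order $p$. Put $s=(z-1)b$, $\bar B=B/sB$ and $\bar P=P/\langle z\rangle$.

\smallskip\noindent\textbf{2.} Suppose that $z\in\Phi(P)$. Since $P=P_1\times[P,E]$, we have $z=u^p$ with $u\in P_1$. By Watanabe's theorem, $zb$ is a $p$th power in $Z(B)$, so every derivation of $B$ kills $s$. This gives a homomorphism $\HH^1(B)\to\HH^1(\bar B)$. Classes in its kernel have representatives with image in $sB$, so the kernel is nilpotent by Lemma \ref{nil}. By induction,
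$$\nu(\HH^1(B))\leq\nu(\HH^1(\bar B))\leq\nu(\Der(k\bar P)^E).$$
Finally $\Der(kP)=\Hom(P,kP)$ maps onto $\Der(k\bar P)$, as $z\in\Phi(P)$. This remains true on $E$-fixed points, and \eqref{ineq} follows.

\smallskip\noindent\textbf{3.} Suppose that $z\notin\Phi(P)$. Then $P\cong\bar P\times\langle z\rangle$, compatibly with $E$. We first split $B$ in the same way (compare \cite{KK}). Some $E$-fixed derivation of $kP$ sends $z$ to $1$. By Proposition \ref{onto} and \eqref{compatible}, there is $D_0\in\Der(B)$ with $\beta_B(D_0s)=1$. As $Z(B)$ is local, $D_0s$ is a central unit, and after dividing by it we may assume that $D_0s=b$.

Put $R=k[s]/(s^p)$. By the Leibniz rule,
$$B\longrightarrow\bar B\otimes R,\qquad y\longmapsto\sum_{j=0}^{p-1}\overline{D_0^j(y)}\otimes\frac{s^j}{j!}$$
is an algebra homomorphism. It sends $s$ to $1\otimes s$ and is onto modulo $s$, so it is onto. Since $\dim B\leq p\dim\bar B$, it is an isomorphism.

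The K\"unneth formula now gives
$$L:=\HH^1(B)=\HH^1(\bar B)\otimes R\ \oplus\ Z(\bar B)\otimes\Der(R).$$
The brackets within the two summands are the evident ones, and
$$[D\otimes y,\zeta\otimes\partial]=D(\zeta)\otimes y\partial-\zeta D\otimes\partial(y).$$
By \eqref{compatible} and Proposition \ref{onto} for $\bar B$, the maps $\theta_{\bar B}$ and $\beta_{\bar B}$ define a Lie algebra homomorphism from $L$ onto
$$\Der(k\bar P)^E\otimes R\ \oplus\ (k\bar P)^E\otimes\Der(R)\ \cong\ \Der(kP)^E.$$
Its kernel lies in $\ker\theta_{\bar B}\otimes R+\mathfrak zL$, where $\mathfrak z=\ker\beta_{\bar B}\otimes R$. The first summand is a solvable subalgebra by induction. The ideal $\mathfrak z$ of $Z(B)$ is nilpotent, and is $L$-stable by \eqref{compatible}. So $[\mathfrak z^iL,\mathfrak z^jL]\subseteq\mathfrak z^{i+j}L$ for $i,j\geq0$, and $\mathfrak zL$ is a nilpotent ideal of $L$. The kernel is therefore solvable, which gives \eqref{ineq}.
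\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
The first statement is Propositions \ref{onto} and \ref{kernel}. For the criterion, apply Proposition \ref{LQ} to $P\rtimes E$, for which $L_Q=\Der(kP)^E=\Hom(P,kP)^E$.

Here $A\cong P_1/\Phi(P_1)$. As $P_1$ is central in $P\rtimes E$, every $V_a$ equals $A^*$. So $\Gamma_*$ is acyclic exactly when $A=0$, or when $p=2$ and $\dim A=1$.

The map $T$ is induced by the $E$-equivariant surjection $kP\to M$. Hence
$$\mathfrak l(P\rtimes E)=\End_{kE}(M)=\prod_i\mathfrak{gl}_{m_i}(k),$$
where the $m_i$ are the multiplicities of the simple summands of $M$. Finally, $\mathfrak{gl}_m(k)$ is solvable exactly when $m\leq1$, or when $m=p=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Suppose that $\HH^1(B)$ is simple. Then $P\neq1$ and $\theta_B$ is an isomorphism. The map $\mathfrak q:\Der(kP)^E\to\Der(kA)$ is onto, and kills $\Hom(P,J(k[P,E]))^E$.

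If $E\neq1$, this last space is nonzero, so simplicity forces $A=0$. Then $\mathcal L=\mathcal L_0$, so $\Der(kP)^E$ maps onto $\prod_i\mathfrak{gl}_{m_i}(k)$, which is not perfect. This is a contradiction.

So $E=1$ and $B$ is nilpotent. Now $\mathfrak q$ is nonzero, hence injective, so $P=A$. For elementary abelian $P$, the algebra $\Der(kP)$ is simple exactly when $|P|\geq3$ \cite{Ja}. This also gives the converse.
\end{proof}

\section{Examples and product groups}
\begin{example}[$C_4\rtimes C_4$]
The exceptional plane of Lemma \ref{plane} occurs for a group. Let $P=\langle x,y\mid x^4=y^4=1,\ yxy^{-1}=x^{-1}\rangle$, so that $\Phi(P)=Z(P)$. For non-central $g$, the centraliser $C=\langle g\rangle Z(P)$ has index two and $\Phi(C)=\langle g^2\rangle$. The transfer sends $g$ to $g^2x^2$, and $h\notin C$ to $h^2$. If $e_1,e_2$ are the images of $y,xy$, with dual basis $\eps_1,\eps_2$, we find
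$$V_{e_1}=\langle\eps_1\rangle,\qquad V_{e_2}=\langle\eps_2\rangle,\qquad V_{e_1+e_2}=\langle\eps_1+\eps_2\rangle.$$
So $\Gamma(P)$ has both loops and cycles of length two. The only edges of $\Gamma_2(P)$ between nonzero vertices are $e_1+e_2\rightsquigarrow e_i$, so $\HH^1(kP)$ is solvable.
\end{example}

\begin{example}
Let $p$ be odd and $G=(C_p\times C_p)\rtimes C_2$, with $C_2$ acting by inversion. Then $A=0$, so $\Gamma(G)$ has no edges. However $\mathfrak l(G)=\mathfrak{gl}_2(k)$, so $\HH^1(kG)$ is not solvable. The second condition in Theorem \ref{constrained} therefore cannot be omitted.
\end{example}

\begin{proof}[Proof of Corollary \ref{products}]
Each $\HH^1(kP_i)$ is a subalgebra of $\HH^1(k(P_1\times P_2))$, so we may assume that both are solvable. Put $A_i=P_i/\Phi(P_i)$, and let $Z_i\subseteq A_i$ be the image of $Z(P_i)$. At $(x_1,x_2)$, the transferred functional of $(\alpha_1,\alpha_2)$ is
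$$\big(|x_2^{P_2}|\,\alpha_1\circ\tr,\ |x_1^{P_1}|\,\alpha_2\circ\tr\big);$$
see \cite[\S6]{An}. So $V_{(a_1,a_2)}$ is the sum of $V_{a_1}$, present when $a_2\in Z_2$, and $V_{a_2}$, present when $a_1\in Z_1$.

If there are nonzero $a_i\in Z_i$ for both $i$, then $V_{(a_1,0)}$ and $V_{(0,a_2)}$ contain all functionals, and there is a bad pair. If instead $Z_2=0$, say, then $A_1$ is invariant, and the systems on $A_1$ and on the quotient $A_2$ are those of $P_1$ and $P_2$. Lemma \ref{layers} and Proposition \ref{LQ} complete the proof.
\end{proof}

\end{document}
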